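\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\height}{ht}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}
\title[Purity of equidimensional morphisms onto splinters]{A short proof that equidimensional morphisms onto splinters are pure}
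\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Murayama's theorem that the local rings of a locally
  Noetherian scheme are splinters exactly when all locally equidimensional
  morphisms to it are strongly pure, and of its version for rings.
  Using Zariski's main theorem and the roots of one polynomial, we write down
  sections of such a morphism, Zariski locally on the absolute integral closure
  of the base.
  Purity follows at once.
  The proof needs neither Henselizations nor any ascent theorem for splinters.
  As a by-product, we remove the universal catenarity hypothesis from Murayama's
  descent theorem for $F$-rationality.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation}
A ring map \(R \to S\) is \textsl{pure} if it stays injective after tensoring
with any \(R\)-module.
Many properties pass from \(S\) to \(R\) along such a map, normality being a
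basic example, so one would like geometric conditions that force purity.

For module-finite maps, this leads to the notion of a \textsl{splinter}: a
Noetherian ring \(R\) such that \(R \to S\) has an \(R\)-linear retraction
whenever \(\Spec(S) \to \Spec(R)\) is finite and surjective.
Noetherian normal \(\QQ\)-algebras are splinters \cite{Hoc73}, and so are regular
rings \cite{Hoc73,And18}.
Murayama \cite{Mur} showed that over a splinter, finiteness can be relaxed to
equidimensionality without losing purity.
The earlier results of this kind, \cite[Lemma 2.7]{CGM16} and \cite[Proof of
Corollary A.2]{Zhu24}, require equal characteristic zero.

\subsection{Main results}
Our purpose is to give a simpler proof of the two forms of Murayama's theorem.
Locally equidimensional morphisms are recalled in Definition \ref{def:equidim}.

\begin{alphthm}[{\cite[Theorem A]{Mur}}]\label{thm:A}
  The following conditions on a Noetherian ring \(R\) are equivalent.
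  \begin{enumerate}[label=\((\roman*)\)]
    \item \(R\) is a splinter.
    \item A finite type ring map \(R \to S\) is pure whenever \(\Spec(S) \to
      \Spec(R)\) is surjective and locally equidimensional.
  \end{enumerate}
\end{alphthm}

The second form concerns all the maps \(\cO_{Y,f(x)} \to \cO_{X,x}\) induced by a
morphism \(f\colon X \to Y\).
When each of them is pure, \(f\) is called \textsl{strongly pure} \cite{CGM16}.

\begin{alphthm}[{\cite[Theorem B]{Mur}}]\label{thm:B}
  The following conditions on a locally Noetherian scheme \(Y\) are equivalent.
  \begin{enumerate}[label=\((\roman*)\)]
    \item All local rings of \(Y\) are splinters.
    \item All locally equidimensional morphisms \(X \to Y\) are strongly pure.
  \end{enumerate}
\end{alphthm}

Our argument gives information over any normal base, splinter or not (Theorem
\ref{thm:local}).
One consequence is the following weak Boutot-type theorem.
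It contains \cite[Theorem C]{Mur}, where \(\cO_{Y,y}\) is assumed to be
universally catenary.
It plays no role in the proofs of Theorems \ref{thm:A} and \ref{thm:B}.

\begin{alphthm}\label{thm:C}
  Consider a locally equidimensional morphism \(X \to Y\) of locally Noetherian
  \(\FF_p\)-schemes and a point \(x \in X\) with image \(y\).
  If \(\cO_{Y,y} \to \cO_{X,x}\) is pure and \(\cO_{X,x}\) is \(F\)-rational,
  then \(\cO_{Y,y}\) is \(F\)-rational.
\end{alphthm}

\subsection{An example}
If a domain \(R\) is a splinter, then the map to its absolute integral closure
\(R^+\) is pure.
An \(R\)-algebra map \(S \to R^+\) would therefore prove that \(R \to S\) is
pure.
Such a map need not exist, but it is enough to have one on each member of an open
cover of \(\Spec(R^+)\).
The following example shows where our cover comes from.

\begin{example}
  Let \(R = \ZZ_{(5)}\) and \(S = R[i][1/b]\), where \(i^2 = -1\) and \(b =
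  2+i\).
  The minimal polynomial \(Z^2-4Z+5\) of \(b\) has roots \(\beta_1 = 2+i\) and
  \(\beta_2 = 2-i\).
  Neither root is a unit in \(R^+\), so there is no \(R\)-algebra map \(S \to
  R^+\).
  However, \(b \mapsto \beta_j\) defines a map \(S \to R^+[1/\beta_j]\) for each
  \(j\).
  The open sets \(D(\beta_1)\) and \(D(\beta_2)\) cover \(\Spec(R^+)\), because
  \(\beta_1+\beta_2 = 4\) is a unit.
\end{example}

\subsection{Description of proof}
The substance of both theorems is the purity of \(\cO_{Y,y} \to \cO_{X,x}\) when
\(\cO_{Y,y}\) is a splinter.
The only previous proof that we know in this generality is the one in \cite{Mur}.
It factors the morphism locally through a quasi-finite morphism to \(\bA^e_Y\),
keeping track of the generic points of a fiber, and then transports the splinter
property twice.
The first step, to a local ring of \(\bA^e_Y\), uses an ascent theorem that Lyu
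proved with ultrapowers \cite[Theorem 1.3]{Lyu}.
The second, to the Henselization of that ring, uses an ascent theorem of Datta
and Tucker \cite[Theorem B]{DT23}.
The Henselian form of Zariski's main theorem then produces a finite extension,
which splits.

We use the splinter property only for \(R = \cO_{Y,y}\) itself, and of the
ingredients above we keep only Zariski's main theorem, in its basic algebraic
form.
It places the relevant \(R\)-algebra \(S\) inside a ring \(B[1/b]\), where \(B\)
is integral over a polynomial ring \(R[t_1,\ldots,t_e]\).
We set \(t_1 = \cdots = t_e = 0\) in the minimal polynomial of \(b\).
As in the example, the roots \(\beta_j \in R^+\) generate the unit ideal, and each
gives a map \(S \to R^+[1/\beta_j]\).
This is Proposition \ref{prop:sections}.
Applying it to small neighborhoods of \(x\) proves purity at \(x\), wherever
\(x\) lies in its fiber.

The existence of sections of this kind is classical.
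Equidimensional morphisms to a normal scheme are universally open by Chevalley's
criterion, and so have quasi-sections \cite[14.4.4 and \S14.5]{EGAIV3}.
Quasi-finite universal submersions are in turn refined by open covers of finite
covers; see \cite[\S10]{SV96} and \cite[\S3]{Ryd10}.
We use none of these results.
What we add is the observation that such sections suffice for Theorems
\ref{thm:A} and \ref{thm:B}, together with a direct construction of them.
The construction borrows two standard devices: lifting parameters from a fiber,
as in \cite[\S13.3]{EGAIV3}, and taking a minimal polynomial over a normal ring,
as in the proof of the going-down theorem \cite[Theorem 5.16]{AM69}.
Comparing with \(R^+\) over an arbitrary normal local domain is also the strategy
of Datta and Tucker, who prove that \(I(R^h)^+ \cap R = IR^+ \cap R\) for all
ideals \(I\) \cite{DT23}.

\subsection*{Conventions}
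Rings are commutative and unital.
For a domain \(R\), we write \(R^+\) for the integral closure of \(R\) in a fixed
algebraic closure of \(\Frac(R)\).
The \textsl{generic points} of a scheme are those of its irreducible components.

\section{Preliminaries}
\subsection{Purity}
If a composite \(R \to S \to S'\) is pure, then so is \(R \to S\).
We also need the following elementary facts, in which \(R\) is Noetherian.
\begin{enumerate}[label=(P\arabic*)]
  \item\label{P:local} If \(R\) is a splinter, then each \(R_\fp\) is a splinter
    and a normal domain \cite[Lemmas 2.1 and 2.3]{DT23}.
  \item\label{P:plus} If \(R\) is a splinter and a domain, then \(R \to R^+\) is
    pure, since it is a filtered union of module-finite extensions, all of which
    split.
  \item\label{P:split} A pure module-finite map \(R \to S\) splits
    \cite[Corollary 5.2]{HR76}.
  \item\label{P:global} If \(\Spec(S) \to \Spec(R)\) is surjective and strongly
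    pure, then \(R \to S\) is pure.
    Indeed, an element of \(\ker(M \to M \otimes_R S)\) vanishes in \(M
    \otimes_R S_\fq\) for every prime \(\fq\) of \(S\), and hence in \(M_\fp\)
    for every prime \(\fp\) of \(R\).
\end{enumerate}

\subsection{Locally equidimensional morphisms}
We use the same notion as \cite{Mur}, in the form of condition \((a)\) of
\cite[Proposition 13.3.1]{EGAIV3}.
\begin{definition}\label{def:equidim}
  A morphism \(f\colon X \to Y\) locally of finite type is
  \textsl{equidimensional at} \(x \in X\) if, for some open neighborhood \(U\) of
  \(x\) and some integer \(e\),
  \begin{enumerate}[label=\((\roman*)\)]
    \item \(f\) sends generic points of \(U\) to generic points of \(Y\), and
    \item all irreducible components of all fibers of \(f\rvert_U\) have
      dimension \(e\).
  \end{enumerate}
  It is \textsl{locally equidimensional} if this holds at all points of \(X\).
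\end{definition}
Both conditions persist when \(U\) is shrunk, since the fibers are locally of
finite type over fields.

\subsection{Integral extensions}
We use three textbook facts about integral dependence.
\begin{enumerate}[label=(I\arabic*)]
  \item\label{I:poly} A polynomial ring over a normal domain is a normal domain
    \cite[Tag 030A]{Stacks}.
  \item\label{I:min} Let \(P \subseteq B\) be an integral extension of domains
    with \(P\) normal.
    The monic minimal polynomial \(F\) of \(b \in B\) over \(\Frac(P)\) lies in
    \(P[Z]\) \cite[Proposition 5.15]{AM69}.
    Division by \(F\) then gives \(P[b] \cong P[Z]/(F)\).
  \item\label{I:extend} If \(A \subseteq B\) is an integral extension, every
    ring map from \(A\) to an algebraically closed field extends to \(B\)
    \cite[Chapter VII, Proposition 3.1]{Lan02}.
\end{enumerate}
Our remaining input is the following.
\begin{theorem}[{Zariski's main theorem \cite[Chapitre IV, Th\'eor\`eme
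  1]{Ray70}, \cite[Tag 00Q9]{Stacks}}]\label{thm:zmt}
  Let \(P \subseteq S\) be a finite type ring extension, and let \(B\) be the
  integral closure of \(P\) in \(S\).
  If a prime \(\fn \subseteq S\) is both minimal and maximal among the primes
  lying over \(\fn \cap P\), then \(B[1/b] = S[1/b]\) for some \(b \in B
  \smallsetminus \fn\).
\end{theorem}

\section{Constructing local sections}
The next proposition is the heart of the proof.
It does not involve splinters.

\begin{proposition}\label{prop:sections}
  Let \((R,\fm)\) be a normal Noetherian local domain, and let \(R \subseteq S\)
  be a finite type extension of domains of transcendence degree \(e\).
  Suppose that \(S/\fm S\) is nonzero and has dimension at most \(e\).
  Then there are elements \(\beta_1,\ldots,\beta_n \in R^+\) generating the unit
  ideal and \(R\)-algebra maps
  \[
    S \longrightarrow R^+[1/\beta_j] \qquad (1 \le j \le n).
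  \]
\end{proposition}
We allow \(\beta_j = 0\), in which case the target is the zero ring.
\begin{proof}
  Choose a maximal ideal \(\fn \supseteq \fm S\) of \(S\).
  Since \(\dim (S/\fm S)_\fn \le e\), there are \(t_1,\ldots,t_e \in \fn\) such
  that \(\fn\) is minimal over \(\fm S + (t_1,\ldots,t_e)S\).
  Let \(P = R[t_1,\ldots,t_e] \subseteq S\), and let \(B\) be the integral
  closure of \(P\) in \(S\).
  Then \(\fn\) is minimal and maximal among the primes over \(\fn \cap P\), so
  Theorem \ref{thm:zmt} gives \(b \in B \smallsetminus \fn\) with
  \[
    S \subseteq B[1/b].
  \]
  In particular, \(\Frac(S)\) is algebraic over \(\Frac(P)\), and so the \(e\)
  elements \(t_i\) are algebraically independent over \(R\).
  Thus \(P\) is a polynomial ring over \(R\), and is normal by \ref{I:poly}.

  By \ref{I:min}, we have \(P[b] \cong P[Z]/(F)\) for a monic polynomial \(F =
  Z^n + a_1Z^{n-1} + \cdots + a_n \in P[Z]\).
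  Let \(a_k(0) \in R\) be the constant term of \(a_k\), and factor
  \[
    Z^n + a_1(0)Z^{n-1} + \cdots + a_n(0) = (Z-\beta_1)\cdots(Z-\beta_n),
    \qquad \beta_j \in R^+.
  \]
  If every \(a_k(0)\) were in \(\fm\), then every \(a_k\) would be in \(\fn\),
  and \(F(b) = 0\) would give \(b^n \in \fn\).
  So some \(a_k(0)\) is a unit.
  Up to sign it is an elementary symmetric function of the \(\beta_j\), which
  therefore generate the unit ideal of \(R^+\).

  For each \(j\), the assignments \(t_i \mapsto 0\) and \(Z \mapsto \beta_j\)
  kill \(F\), so they define an \(R\)-algebra map \(P[b] \to R^+\) with \(b
  \mapsto \beta_j\).
  By \ref{I:extend}, it extends to a map from \(B\) to the algebraic closure of
  \(\Frac(R)\).
  The image lies in \(R^+\), because \(B\) is integral over \(P\) and \(P\) maps
  into \(R\).
  Inverting \(b\) gives \(S \subseteq B[1/b] \to R^+[1/\beta_j]\).
\end{proof}

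\section{Proofs of Theorems \texorpdfstring{\ref{thm:A} and \ref{thm:B}}{A and B}}
We begin with a statement at a single point.

\begin{theorem}\label{thm:local}
  Let \(Y\) be locally Noetherian, and let \(f\colon X \to Y\) be locally of
  finite type and equidimensional at \(x\).
  If \(R = \cO_{Y,f(x)}\) is a normal domain, then
  \[
    \ker\bigl(M \to M \otimes_R \cO_{X,x}\bigr) \subseteq
    \ker\bigl(M \to M \otimes_R R^+\bigr)
  \]
  for every \(R\)-module \(M\).
  In particular, if \(R\) is a splinter, then \(R \to \cO_{X,x}\) is pure.
\end{theorem}
\begin{proof}
  Take \(U\) and \(e\) as in Definition \ref{def:equidim}, with \(U\) affine and
  mapping into an affine open subset of \(Y\).
  Write \(U \times_Y \Spec(R) = \Spec(A)\), so that \(\cO_{X,x} = A_\fq\) for a
  prime \(\fq\) over the maximal ideal of \(R\).
  This base change is a localization.
  Hence the minimal primes of the finite type \(R\)-algebra \(A\) contract to
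  \((0)\), and all components of its fibers have dimension \(e\).

  Suppose that \(u \in M\) vanishes in \(M \otimes_R A_\fq\).
  Then it vanishes in \(M \otimes_R A[1/g]\) for some \(g \notin \fq\).
  Choose a minimal prime \(\fp \subseteq \fq\) of \(A\) and set
  \[
    S = (A/\fp)[1/g].
  \]
  This is a domain containing \(R\), and \(u\) vanishes in \(M \otimes_R S\).
  The generic fiber of \(S\) is a nonempty open subset of a component of the
  generic fiber of \(A\), so \(S\) has transcendence degree \(e\) over \(R\).
  The closed fiber of \(S\) contains \(\fq\) and is a subspace of the closed
  fiber of \(A\), so it is nonempty of dimension at most \(e\).

  Using the maps of Proposition \ref{prop:sections}, we see that \(u\) vanishes
  in \(M \otimes_R R^+[1/\beta_j]\) for all \(j\).
  Since the \(\beta_j\) generate the unit ideal, \(u\) vanishes in \(M \otimes_R
  R^+\).
  The last assertion follows from \ref{P:local} and \ref{P:plus}.
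\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
  Theorem \ref{thm:local} gives \((i) \Rightarrow (ii)\) in Theorem \ref{thm:B}.
  Together with \ref{P:local} and \ref{P:global}, it also gives \((i)
  \Rightarrow (ii)\) in Theorem \ref{thm:A}.

  Assume condition \((ii)\) of Theorem \ref{thm:A}, and let \(R \to S\) be
  module-finite and surjective on spectra.
  Choose primes \(\fq_1,\ldots,\fq_r\) of \(S\), one over each minimal prime of
  \(R\), and set \(S' = \prod_i S/\fq_i\).
  The morphism \(\Spec(S') \to \Spec(R)\) is finite and surjective, and it sends
  generic points to generic points.
  It is therefore locally equidimensional, with \(e = 0\).
  Thus \(R \to S'\) is pure.
  It follows that \(R \to S\) is pure, and it splits by \ref{P:split}.
  So \(R\) is a splinter.

  Finally, assume condition \((ii)\) of Theorem \ref{thm:B}, and let \(\Spec(R)
  \subseteq Y\) be an affine open subset.
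  A locally equidimensional morphism to \(\Spec(R)\) remains so as a morphism to
  \(Y\), and is therefore strongly pure.
  By \ref{P:global}, the ring \(R\) satisfies condition \((ii)\) of Theorem
  \ref{thm:A}.
  Hence \(R\) is a splinter, and so are its local rings by \ref{P:local}.
\end{proof}

\begin{remark}
  The converse implications are proved as in \cite{Mur}, except for the passage
  from \(S\) to \(S'\).
  We insert this step because a finite surjective morphism need not be locally
  equidimensional, as \(\ZZ \to \ZZ \times \FF_p\) shows.
\end{remark}

\section{Descent of \texorpdfstring{\(F\)}{F}-rationality without catenarity}
A Noetherian ring of prime characteristic is \textsl{\(F\)-rational} if its
parameter ideals are tightly closed \cite[Definition 4.1]{HH94}.
A proper ideal is a \textsl{parameter ideal} if, for some \(n\), it has \(n\)
generators and height at least \(n\).
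Equivalently, these generators are part of a system of parameters at each prime
containing them.

We follow the proof of \cite[Theorem C]{Mur}, but replace the dimension formula
used there by going-down.
The latter is also a classical consequence of Chevalley's criterion.

\begin{proof}[Proof of Theorem \ref{thm:C}]
  Write \(R = \cO_{Y,y}\) and \(S = \cO_{X,x}\).
  The \(F\)-rational local ring \(S\) is a normal domain \cite[Theorem
  4.2\((b)\)]{HH94}.
  So is its pure subring \(R\): if \(a/c \in \Frac(R)\) is integral over \(R\),
  then \(a \in cS \cap R = cR\).

  Let \(\fq\) be a prime of \(S\), set \(A = R_{\fq \cap R}\), and let \(\fp\) be
  any prime of \(A\).
  By lying over, \(\fp A^+ \cap A = \fp\).
  Theorem \ref{thm:local}, applied at the point \(\fq\) to \(M = A/\fp\), gives
  \(\fp S_\fq \cap A = \fp\).
  Hence \(\fp\) is the contraction of a prime of \(S_\fq\) \cite[Proposition
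  3.16]{AM69}.
  Thus \(R \to S\) satisfies going-down, and \(\height(\fq) \ge \height(\fq \cap
  R)\) for all \(\fq\).

  It follows that \(IS\) is a parameter ideal whenever \(I \subseteq R\) is one.
  Since \(R \subseteq S\) is an extension of domains, the definition of tight
  closure gives \(I^* \subseteq (IS)^*\).
  By \(F\)-rationality of \(S\) and purity,
  \[
    I^* \subseteq (IS)^* \cap R = IS \cap R = I. \qedhere
  \]
\end{proof}

\end{document}
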